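\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ones}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spanset}{span}
\DeclareMathOperator{\rowspan}{rowspan}
\DeclareMathOperator{\size}{size}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Eigenpolytope Universality from Gram Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Babecki and Shiroma that each polytope is affinely equivalent to a Laplacian eigenpolytope of a positively weighted graph, which can be found in polynomial time. Center the vertices $v_1,\ldots,v_n$ of the polytope, and give the edge $ij$ of the complete graph the weight $c-v_i^\top v_j$, where $c$ is large enough to make all weights positive. A one-line computation shows that this graph works. The same computation realizes the polytope on a single eigenspace, and produces graphs with arbitrarily prescribed eigenspaces.
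\end{abstract}
\maketitle

\section{Introduction}

This paper derives the universality of \emph{eigenpolytopes} from the \emph{Gram matrix} of a point configuration. An eigenpolytope, in the sense of Godsil \cite{Godsil} and Babecki and Thomas \cite{BT}, is the convex hull of the points obtained by using eigenvectors of a graph as coordinates for its vertices. Its faces encode the \emph{graphical designs} of Steinerberger \cite{Steinerberger}, which are rules for averaging functions on the graph. Babecki and Shiroma \cite{BS} proved that, once positive edge weights are allowed, every affine type of polytope occurs. They used this theorem to transfer hardness results from polytopes to designs.

The proof in \cite{BS}, which is the only one we know in the literature, first builds all the eigenvectors of the graph, by a kernel computation and Gram--Schmidt orthogonalization. It then looks for eigenvalues in a polyhedral cone. The complete graph gives an interior point of the cone, and a perturbation of this point is chosen by estimating its distance to the boundary and approximating square roots. We keep the complete graph as the starting point and omit the other steps. Neither eigenvectors nor eigenvalues are chosen, because the edge weights can be written down directly.

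Our ingredients are elementary and have been used for other purposes. That the complete graph is compatible with every Laplacian eigenbasis is classical; see \cite{Gutman}. Versions of the shift in Lemma~\ref{lem:shift} appear for rank-one perturbations in \cite{FGL}, for small perturbations in \cite[Lemma 3.1]{CLZ}, and in the description of graph sparsifiers in \cite{BST}. Closest to our construction is work on principal component analysis. Agrawal, Ali and Boyd \cite{AAB} express it using inner products as signed edge weights, and Shen \cite{Shen} expresses it as the spectral embedding of a weighted complete graph. Our contribution is the observation that these ideas give the universality results of \cite{BS} in full, running times included.

We prove the following statements.
\begin{itemize}
\item The convex hull of any $n$ points in $\RR^d$ is affinely equivalent to an eigenpolytope of a connected, positively weighted graph on $n$ vertices. For rational points the weights are rational and computable in polynomial time (Theorem~\ref{thm:main}). This is \cite[Theorem 3.2 and Corollary 3.3]{BS}. The algorithm takes $O(n^2d)$ arithmetic operations and solves no linear system.
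\item The polytope can be made to come from one eigenspace of a graph with at most three eigenspaces, as in the proof given in \cite{BS} (Corollary~\ref{cor:single}). Moreover, any orthogonal decomposition of the complement of the all-ones vector can be prescribed as the nontrivial eigenspaces (Corollary~\ref{cor:prescribed}). This is \cite[Lemma 3.1]{BS}, which our proof of Theorem~\ref{thm:main} does not need.
\end{itemize}

Section~\ref{sec:eigenpolytopes} sets up notation. Section~\ref{sec:gram} contains the construction and the proofs of the statements above. Section~\ref{sec:designs} checks that the new graphs also serve for the application to graphical designs.

\section{Laplacians and Their Eigenpolytopes}\label{sec:eigenpolytopes}

Throughout, $n\geq 2$, $[n]=\{1,\ldots,n\}$, and $\ones\in\RR^n$ is the all-ones vector. The \emph{Laplacian} of a connected graph $G=([n],E,w)$ with weights $w:E\to\RR_{>0}$ is the symmetric matrix $L$ given by
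\[
(Lx)_i=\sum_{j\,:\,ij\in E} w(ij)(x_i-x_j).
\]
Since $x^\top Lx=\sum_{ij\in E}w(ij)(x_i-x_j)^2$ and $G$ is connected, $L$ is positive semidefinite with kernel $\Lambda_1=\spanset\{\ones\}$. The remaining eigenspaces $\Lambda_2,\ldots,\Lambda_m$, which we list by increasing eigenvalue, are therefore the eigenspaces of the restriction of $L$ to $\ones^\perp$. We call $\Lambda_1,\ldots,\Lambda_m$ the eigenspaces of $G$.

\begin{definition}[{\cite[Definition 2.2]{BS}}]
For a proper subset $I\subset[m]$, let $U_I$ be a matrix whose rows consist of a basis of $\Lambda_i$ for each $i\in I$. The convex hull $P_I$ of the $n$ columns of $U_I$ is an \emph{eigenpolytope} of $G$.
\end{definition}

Only the row space of $U_I$ matters, as the next standard fact records.

\begin{lemma}\label{lem:rowspan}
If $V=[v_1\,\cdots\,v_n]$ has row space $\bigoplus_{i\in I}\Lambda_i$, then $\conv\{v_1,\ldots,v_n\}$ is affinely equivalent to $P_I$, with $v_j$ corresponding to the $j$-th column of $U_I$.
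\end{lemma}

\begin{proof}
There are matrices $B$ and $C$ with $V=BU_I$ and $U_I=CV$. These are mutually inverse linear maps between the two column spaces, and they match the columns in order.
\end{proof}

\section{Weighted Graphs From Gram Matrices}\label{sec:gram}

In this section we turn a symmetric matrix with zero row sums into a weighted graph, and then apply this to three matrices. We write $\size(V)$ for the binary encoding length of a rational matrix or list of vectors $V$. Polynomial time means polynomial in this size, which is called strongly polynomial time in \cite{BS}.

Given a symmetric matrix $S\in\RR^{n\times n}$, let $G(S)$ be the complete graph on $[n]$ with weights
\[
w(ij)=c-S_{ij},\qquad\text{where } c=1+\max_{k\neq l}S_{kl}.
\]
This graph is connected, and all of its weights are at least $1$.

\begin{lemma}\label{lem:shift}
If $S\ones=0$, then the Laplacian of $G(S)$ satisfies $Lx=cnx+Sx$ for all $x\in\ones^\perp$. Hence $\Lambda_2,\ldots,\Lambda_m$ are exactly the eigenspaces of the restriction of $S$ to $\ones^\perp$, in the same order.
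\end{lemma}

\begin{proof}
The term $j=i$ below is zero, so we may include it. Using $\sum_jx_j=0$ and $\sum_jS_{ij}=0$,
\[
(Lx)_i=\sum_{j=1}^n(c-S_{ij})(x_i-x_j)=cnx_i+(Sx)_i.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $V=[v_1\,\cdots\,v_n]\in\RR^{d\times n}$ and $P=\conv\{v_1,\ldots,v_n\}$. There is a connected, positively weighted graph on $[n]$ with an eigenpolytope affinely equivalent to $P$. If $V$ is rational, then so are the weights, and they can be computed in time polynomial in $\size(V)$.
\end{theorem}

\begin{proof}
Subtract the centroid from each $v_i$, so that $V\ones=0$, and let $S=V^\top V$. Then $S$ is symmetric and $S\ones=0$. The eigenspaces of $S$ with nonzero eigenvalue sum to
\[
(\ker S)^\perp=(\ker V)^\perp=\rowspan V\subseteq\ones^\perp.
\]
By Lemma~\ref{lem:shift}, they are eigenspaces of $G(S)$. If $I\subseteq\{2,\ldots,m\}$ indexes them, then $P_I$ is affinely equivalent to $P$ by Lemma~\ref{lem:rowspan}.

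Computing the centroid, the inner products $v_i^\top v_j$ and the weights takes $O(n^2d)$ arithmetic operations and comparisons. Suppose the input is rational, with product of denominators $q$ and entries of absolute value at most $M$. Every number computed is then an integer multiple of $(nq)^{-2}$ bounded by a polynomial in $n$, $d$ and $M$, and so has polynomial size.
\end{proof}

Taking the $v_i$ to be the vertices of $P$ realizes any polytope with $n$ vertices on a graph with $n$ vertices. (A single point is trivially $P_\emptyset$ for the one-vertex graph.)

\begin{example}\label{ex:trapezoid}
The columns of $V$ below are the vertices of a centered trapezoid, an affine image of the quadrilateral in \cite[Example 3.5]{BS}:
\[
V=\begin{bmatrix}-1&-1&1&1\\-1&1&-2&2\end{bmatrix},\qquad
S=V^\top V=\begin{bmatrix}2&0&1&-3\\0&2&-3&1\\1&-3&5&-3\\-3&1&-3&5\end{bmatrix}.
\]
Here $c=2$, and the Laplacian of $G(S)$ is
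\[
L=\begin{bmatrix}8&-2&-1&-5\\-2&8&-5&-1\\-1&-5&11&-5\\-5&-1&-5&11\end{bmatrix}.
\]
The vectors $\ones$ and $(2,-2,-1,1)$ have eigenvalues $0$ and $8$, and the two rows of $V$ have eigenvalues $12$ and $18$. Thus the trapezoid is $P_{\{3,4\}}$.
\end{example}

As the example shows, $I$ may have several elements. To obtain a single eigenspace, we replace the Gram matrix by an orthogonal projection. For the running time we use the theorem of Edmonds \cite{Edmonds} that Gaussian elimination inverts a nonsingular rational matrix in polynomial time (see also \cite[Section 3.3]{Schrijver}).

\begin{corollary}\label{cor:single}
In Theorem~\ref{thm:main}, let $P$ have dimension $d\geq1$ and center $V$. The graph can be chosen, still in polynomial time for rational input, so that its eigenspaces are
\[
\spanset\{\ones\},\qquad \ones^\perp\cap\ker V,\qquad \rowspan V,
\]
where the second is omitted if $n=d+1$. The eigenpolytope of the last eigenspace is affinely equivalent to $P$.
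\end{corollary}

\begin{proof}
Since $V$ has rank $d$, we may set $S=V^\top(VV^\top)^{-1}V$. This symmetric matrix is zero on $\ker V$, which contains $\ones$, and is the identity on $\rowspan V$. Apply Lemmas~\ref{lem:shift} and~\ref{lem:rowspan}. Computing $S$ takes one inversion and three matrix products.
\end{proof}

A third choice of $S$ prescribes all of the eigenspaces.

\begin{corollary}\label{cor:prescribed}
Let $\mathcal B=\pi_1\sqcup\cdots\sqcup\pi_m$ be a partition of an orthogonal basis of $\RR^n$ with $\pi_1=\{\ones\}$. There is a connected, positively weighted graph on $[n]$ whose eigenspaces are $\Lambda_k=\spanset\pi_k$ for $k\in[m]$. If $\mathcal B$ is rational, then so are the weights, and they can be computed in time polynomial in $\size(\mathcal B)$.
\end{corollary}

\begin{proof}
The symmetric matrix
\[
S=\sum_{k=2}^m\ \sum_{\varphi\in\pi_k}k\,\frac{\varphi\varphi^\top}{\varphi^\top\varphi}
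\]
satisfies $S\ones=0$, and $S\varphi=k\varphi$ for $\varphi\in\pi_k$ with $k\geq2$. Apply Lemma~\ref{lem:shift}. For rational $\mathcal B$, each entry of $S$ is a sum of $n-1$ explicit rational numbers of polynomial size.
\end{proof}

\begin{remark}
The Gram matrix keeps the weights small. If the points are integral with coordinates of absolute value at most $M$, center them by $v_i\mapsto nv_i-\sum_jv_j$. Then $|S_{ij}|\leq4dn^2M^2$, so the weights in Theorem~\ref{thm:main} are integers between $1$ and $1+8dn^2M^2$.
\end{remark}

\begin{remark}
Our graphs are complete, as are those produced by the algorithm in \cite{BS}. The cone of eigenvalues studied there remains the tool for describing all graphs with a given eigenbasis, including sparse ones. Izmestiev \cite{Izmestiev} realizes a polytope on its own edge graph, but with a Colin de Verdi\`ere matrix in place of the Laplacian.
\end{remark}

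\section{Graphical Designs From Faces}\label{sec:designs}

We close with the application that motivated universality. Let $2\leq k<m$. A nonempty proper subset of $[n]$ is a \emph{positively weighted $k$-design} of $G$ if it is the support of a vector $a\geq0$ orthogonal to $\Lambda_2,\ldots,\Lambda_k$. The following correspondence is due to Babecki and Thomas \cite{BT} for regular graphs and to \cite[Theorem 5.3]{BS} for weighted graphs. For completeness we include the direct argument by affine functions, which is also used in \cite[Section 2]{CT}.

\begin{theorem}\label{thm:faces}
Let $I=\{k+1,\ldots,m\}$ and let $u_1,\ldots,u_n$ be the columns of $U_I$. The positively weighted $k$-designs of $G$ are the sets $\{i:u_i\notin F\}$, where $F$ is a nonempty proper face of $P_I$. Minimal designs correspond to facets.
\end{theorem}

\begin{proof}
A vector $a$ is orthogonal to $\Lambda_2,\ldots,\Lambda_k$ exactly when it lies in $\Lambda_1+\rowspan U_I$, that is, when $a_i=f(u_i)$ for some affine function $f$. Then $a\geq0$ if and only if $f\geq0$ on $P_I$. The zero sets in $P_I$ of such functions are its faces, and the support of $a$ indexes the points off the face. This support is nonempty and proper exactly when the face is proper and nonempty. The correspondence reverses inclusion, which gives the last claim.
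\end{proof}

\begin{corollary}\label{cor:designs}
Let $P=\conv\{v_1,\ldots,v_n\}\subset\RR^d$ have dimension $d$, with $1\leq d\leq n-2$. The graph built in Theorem~\ref{thm:main} has $\dim\Lambda_2=n-d-1$, and its minimal positively weighted $2$-designs are the sets $\{i:v_i\notin F\}$, where $F$ is a facet of $P$.
\end{corollary}

\begin{proof}
The matrix $S=V^\top V$ is positive semidefinite, and its kernel meets $\ones^\perp$ in dimension $n-d-1\geq1$. By Lemma~\ref{lem:shift} this intersection is $\Lambda_2$, so $I=\{3,\ldots,m\}$ in the proof of Theorem~\ref{thm:main}. Apply Theorem~\ref{thm:faces} with $k=2$.
\end{proof}

The reductions in \cite[Section 6]{BS} rest on this property of the graph, so they can be carried out with the weights $c-v_i^\top v_j$.

\begin{example}
In Example~\ref{ex:trapezoid}, $\Lambda_2$ is spanned by $(2,-2,-1,1)$. A minimal positively weighted $2$-design consists of two coordinates of opposite sign, so it is one of $\{1,2\}$, $\{1,3\}$, $\{2,4\}$ and $\{3,4\}$. The complements of these sets are the four sides of the trapezoid.
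\end{example}

\end{document}
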